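\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\Box$\medskip}
\newcommand{\topic}[1]{\smallskip\noindent$\bullet$ \textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathrm{box}}

\title{Short proofs of the planar range closest-pair bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A range closest-pair (RCP) query asks for the two closest points of a stored planar set among those inside a given range.
Xue, Li, Rahul, and Janardan proved worst-case and average-case bounds on space and query time for quadrants, strips, rectangles, and halfplanes.
We give a short proof of all these bounds, including the counting results that they quote from earlier work.
For rectangles, we show that an answer can be found either among a constant number of points near the corners or among $O(n\log n)$ fixed pairs.
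For halfplanes, the case analysis is replaced by the fact that a pair remains the answer for a single interval of slopes as the boundary turns about one of its points.
All average-case bounds follow from one sampling lemma, which is proved by folding a rectangle.
\end{abstract}

\section{Introduction}
Finding the two closest points of a set is a basic task in computational geometry, and often only the points inside some region matter.
In the \textit{range closest-pair} (RCP) problem we store a set $S$ of $n$ points in the plane.
A query names a range $X$ from a fixed family, and we must return a closest pair of $S\cap X$ or report that $|S\cap X|<2$.

The usual tools of range search do not apply directly, since the answers for two regions do not determine the answer for their union.
Nor can one always afford to list the possible answers: for rectangles there may be $\Omega(n^2)$ of them \cite{bae}.

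Xue, Li, Rahul, and Janardan \cite{xue} obtained near-linear space and polylogarithmic query time for four families of ranges, with better bounds on uniformly random points.
The purpose of this paper is to give a simpler proof of their result.

\subsection{Our contributions, techniques, and related work}
Table~\ref{tab} lists the bounds of \cite{xue}.
Our comparisons with that paper refer to its arXiv version.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{Worst-case} & \multicolumn{2}{c|}{Average-case}\\
\cline{3-6}
Query & Proved in & \textsf{Space} & \textsf{Qtime} & \textsf{Space} & \textsf{Qtime}\\
\hline
Quadrant & Theorem~\ref{thm-quad} & $O(n)$ & $O(\log n)$ & $O(\log^2 n)$ & $O(\log\log n)$\\
Strip & Theorem~\ref{thm-strip} & $O(n\log n)$ & $O(\log n)$ & $O(n)$ & $O(\log n)$\\
Rectangle & Theorem~\ref{thm-rect} & $O(n\log^2 n)$ & $O(\log^2 n)$ & $O(n\log n)$ & $O(\log n)$\\
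Halfplane & Theorem~\ref{thm-half} & $O(n)$ & $O(\log n)$ & $O(\log^2 n)$ & $O(\log\log n)$\\
\hline
\end{tabular}
\caption{The bounds of \cite{xue}. In each row, one data structure attains all four bounds.}
\label{tab}
\end{table}

\topic{Related work}
The problem goes back to Shan et al.\ \cite{shan}.
The proofs in \cite{xue} rest on three earlier bounds on the number of possible answers.
This number is $O(n)$ for quadrants \cite{gupta} and for halfplanes \cite{abam}, in both cases by planarity.
For strips it is $O(n\log n)$, as shown by Sharathkumar and Gupta \cite{sharath}; Biniaz et al.\ \cite{biniaz} gave a simpler proof and a matching lower bound.
The work closest to our worst-case rectangle structure is that of Bae and Smid \cite{bae}, which builds on \cite{sharath}.
They inspect a few points near the corners of the query and search for Yao-graph edges in shrunken rectangles.
Their query time is $O(\log n+f\log f)$ for aspect ratio $f$.

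\topic{Our contributions}
We prove every entry of Table~\ref{tab}, with no general-position assumption.
The bounds are not new; the contribution is the proof.
Apart from elementary facts, it uses only range trees and vertical ray shooting.
The paper \cite{xue} also has two results outside the table, a fast preprocessing algorithm for halfplanes and an application to shortest-segment queries.
We do not treat those.

\topic{Our techniques}
There are three simplifications.

First, we use pairs of points that are nearest neighbors of each other within the strip they span.
These take the place of the Yao-graph edges in the corner method of \cite{bae,sharath}, and the dependence on the aspect ratio disappears.
We therefore need not split a rectangle into four quadrant queries and then recover the pairs that cross the cuts, as \cite{xue} does.

Second, for halfplanes we restrict the slope to one sign.
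Each side of a dual wedge then contributes a single segment, because the bounding box of a closest pair is empty.

Third, one lemma supplies all the probability.
It uses the closest pair of a random sample as a threshold, an idea due to Rabin \cite{rabin} (see also \cite{dietz}), and we obtain the sample by folding.
It replaces the moment estimates for the closest-pair distance in \cite{xue}, the separate analyses for each query type, the second-moment calculation for 3-sided ranges, and the conditioning on range-tree nodes.
It also reduces the average-case rectangle structure to a list of lookup tables.

From \cite{xue} we keep the reduction to point location, the use of strip structures in a range tree, and the choice between two rectangle structures by Markov's inequality.

\topic{Organization}
Section~\ref{sec-prelim} sets up the common tools.
Sections~\ref{sec-quad}--\ref{sec-half} treat the rows of Table~\ref{tab} in order, and Section~\ref{sec-concl} closes with two questions.
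The sampling lemma is proved in Appendix~\ref{appx}.

\subsection{Notations and preliminaries}\label{sec-prelim}

\topic{Query spaces}
Ranges are closed, and quadrants, strips, and rectangles are axis-parallel.
Let $\mathcal Q$ be the family of quadrants $(-\infty,s]\times(-\infty,t]$, let $\mathcal P$ be the family of vertical strips, and let $\mathcal H$ be the family of halfplanes $\{(x,y):sx+y\le t\}$ with $s\ge0$.
A rotation by a multiple of $90^\circ$ takes any quadrant, strip, or halfplane into one of these families.
We store four rotated copies of $S$, so for these query types only $\mathcal Q,\mathcal P,\mathcal H$ need to be considered.

\topic{Candidate pairs}
We write $a.x,a.y$ for the coordinates of $a$, and $|ab|$ for the Euclidean length of the pair $(a,b)$.
Sort the pairs of $S$ by length, breaking ties in a fixed way.
\textit{The} closest pair of $A\subseteq S$ is the first pair contained in $A$.
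Its length is $\kappa(A)$, with $\kappa(A)=\infty$ if $|A|<2$.
For a family $\mathcal X$, the set $\varPhi(S,\mathcal X)$ of \textit{candidate pairs} consists of the closest pairs of the sets $S\cap X$ with $X\in\mathcal X$.

\topic{Two geometric facts}
Let $\bx(a,b)$ be the closed bounding box of $a$ and $b$.
\begin{enumerate}
\item[(F1)] Every $p\in\bx(a,b)\setminus\{a,b\}$ satisfies $|ap|<|ab|$. Hence the box of the closest pair of $A$ contains no third point of $A$.
\item[(F2)] A disk of radius $c\delta$ contains at most $(2c+1)^2$ points with pairwise distances at least $\delta>0$. To see this, put a disk of radius $\delta/2$ around each point and compare areas.
\end{enumerate}

\topic{Data structures}
We work in the real RAM.
Query time means the maximum over all queries, also when $S$ is random.
In bounds, a size $m$ is read as $\max\{m,2\}$.
We use two standard results.

A $d$-dimensional \textit{range tree} on $m$ points, $d\in\{1,2\}$, has $O(m\log^{d-1}m)$ canonical subsets of total size $O(m\log^d m)$.
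In $O(\log^d m)$ time it partitions the points of a query interval or rectangle into $O(\log^d m)$ canonical subsets \cite{berg}.

For \textit{vertical ray shooting}, $m$ disjoint non-vertical segments can be stored in $O(m)$ space so that the highest segment on or directly below a query point is found in $O(\log m)$ time \cite{sarnak}.
Segments may be unbounded, be single points, or omit endpoints: the persistent search tree of \cite{sarnak} keeps one version for each endpoint abscissa and one for each gap between them.

Now let $\phi_1,\dots,\phi_m$ be any pairs, in sorted order.
Suppose the ranges are parametrized as $X(s,t)$, and that $\phi_i\subseteq X(s,t)$ iff $f_i(s)\le t$, where $f_i$ takes values in $\mathbb R\cup\{\infty\}$.
Call the point $(s,f_i(s))$ \textit{exposed} if $f_i(s)$ is finite and $f_i(s)<f_j(s)$ for all $j<i$.

\begin{lemma}\label{lem-exposed}
If the exposed points of each $f_i$ form $O(1)$ segments, then the first $\phi_i$ in a query range can be found in $O(\log m)$ time with $O(m)$ space.
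For $\mathcal Q$ and $\mathcal P$, this applies to every set of $m$ pairs.
\end{lemma}
\begin{proof}
For fixed $s$, the heights of the exposed points strictly decrease with $i$, so segments of different pairs are disjoint.
The least $i$ with $f_i(s)\le t$ gives an exposed point, and it is the highest one on or below $(s,t)$.
One ray-shooting query finds it.

For $\mathcal Q$ take $X(s,t)=(-\infty,s]\times(-\infty,t]$, and for $\mathcal P$ take $X(s,t)=[-s,t]\times\mathbb R$.
In both cases there are $s_i,t_i$ such that $\phi_i\subseteq X(s,t)$ iff $s\ge s_i$ and $t\ge t_i$.
Thus $f_i$ equals $t_i$ on $[s_i,\infty)$ and $\infty$ elsewhere.
It is exposed exactly on the interval $s_i\le s<\min\{s_j:j<i,\ t_j\le t_i\}$, where $\min\emptyset=\infty$.
\end{proof}

\topic{Random datasets}
We write $S\propto R^n$ when $S$ consists of $n$ independent uniform points in a rectangle $R$ of positive area.
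The data structures are not given $R$, and no hidden constant depends on it.

For an interval or rectangle $C$, let $7C$ be $C$ scaled by $7$ about its center.
For a rectangle $C$, define
\[
N(C)=\{p\in S\cap 7C:\ |pq|\le\kappa(S\cap C)\text{ for some }q\in S\cap7C,\ q\ne p\}.
\]
Since $C\subseteq X$ implies $\kappa(S\cap X)\le\kappa(S\cap C)$, we have the following:
\begin{equation}\label{eq-N}
\text{if $(a,b)$ is the closest pair of $S\cap X$, $C\subseteq X$, and $a,b\in7C$, then $a,b\in N(C)$.}
\end{equation}
The sampling lemma says that $N(C)$ is small, whatever the size and shape of $C$.

\begin{lemma}\label{lem-fold}
Let $S\propto R^n$, and let $C\subseteq R$ be a fixed rectangle with $\mathrm{area}(C)=\mu\cdot\mathrm{area}(R)>0$.
Then $\E[|N(C)|^4]=O(\min\{1,(n\mu)^2\})$.
\end{lemma}
The same bound then holds for the expected number of pairs in $N(C)$.

\topic{Dyadic intervals}
These are the intervals $[k2^e,(k+1)2^e]$ with $k,e\in\mathbb Z$.
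For $J=[u,u+w]$ with $w>0$, let $\widehat J$ be the unique dyadic interval whose length $\lambda$ lies in $(w/4,w/2]$ and whose left endpoint lies in $[u,u+\lambda)$.
From $2\lambda\le w<4\lambda$ we get
\begin{equation}\label{eq-dyadic}
\widehat J\subseteq J\subseteq 7\widehat J.
\end{equation}
Within a fixed interval of length $W$, a dyadic subinterval has \textit{level} $i\ge0$ if its length lies in $(2^{-i-1}W,2^{-i}W]$.
There are at most $2^{i+1}$ subintervals of level $i$.

\section{Quadrant query}\label{sec-quad}
We apply Lemma~\ref{lem-exposed} to $\varPhi(S,\mathcal Q)$, so only the candidate pairs have to be counted.
We count those of $\mathcal H$ at the same time.
The first lemma and its planarity argument are known \cite{abam,gupta}; we include the proof for completeness.

\begin{lemma}\label{lem-planar}
For $\mathcal X\in\{\mathcal Q,\mathcal H\}$ we have $|\varPhi(S,\mathcal X)|\le3n$.
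\end{lemma}
\begin{proof}
Draw the candidate pairs as segments.
Ranges are convex, so no segment passes through a third point of $S$.
By Euler's formula, it is enough to rule out a proper crossing $z$ between the closest pairs $(a,b)$ of $S\cap X$ and $(c,d)$ of $S\cap Y$, where $X,Y\in\mathcal X$.

We claim that $X$ contains $c$ or $d$.
For a halfplane this follows from $z\in X$.
Suppose $X=(-\infty,s]\times(-\infty,t]$ contains neither.
Since $z\in X$, we may name the points so that $c.x\le s<d.x$ and $d.y\le t<c.y$.
The part of $X$ above the line $cd$ then lies in $\bx(c,d)\subseteq Y$.
This part contains $a$ or $b$, contrary to (F1).

Likewise $Y$ contains $a$ or $b$.
Rename the points so that $c\in X$ and $a\in Y$.
Then $|bc|\ge|ab|$ and $|ad|\ge|cd|$.
But the triangle inequality through $z$ gives $|bc|+|ad|<|ab|+|cd|$.
\end{proof}

\begin{lemma}\label{lem-avg}
For $\mathcal X\in\{\mathcal Q,\mathcal H\}$ and $S\propto R^n$ we have $\E[|\varPhi(S,\mathcal X)|]=O(\log^2n)$.
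\end{lemma}
\begin{proof}
Translate so that $R=[0,W]\times[0,H]$, and let $C_{ij}=[0,2^{-i}W]\times[0,2^{-j}H]$ for $i,j\ge0$.
As in \cite{xue}, we find a large corner box inside each range.
Let $(a,b)$ be the closest pair of $S\cap X$, where $X\in\mathcal X$.
Its midpoint $z$ lies in $X$ and almost surely has positive coordinates.
Choose $i,j$ with $z.x/2<2^{-i}W\le z.x$ and $z.y/2<2^{-j}H\le z.y$.
Then $C_{ij}\subseteq X$, because $X$ is closed under moving left or down.
Also $a,b\in[0,2z.x]\times[0,2z.y]\subseteq7C_{ij}$.
So $a,b\in N(C_{ij})$ by \eqref{eq-N}.
Summing Lemma~\ref{lem-fold} over the boxes, grouped by $k=i+j$, gives
\[
\E[|\varPhi(S,\mathcal X)|]=O\Big(\sum_{k\ge0}(k+1)\min\{1,n^24^{-k}\}\Big)=O(\log^2n),
\]
as the terms with $k>\log_2n$ decay geometrically.
\end{proof}

With $m$ candidate pairs, the space is $O(m)$ and the query time is $O(\log m)$.
By concavity, $\E[\log(m+2)]\le\log(\E[m]+2)$.
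This proves the first row of the table.

\begin{theorem}\label{thm-quad}
Quadrant RCP queries on any $n$ points can be answered in $O(\log n)$ time with $O(n)$ space.
For $S\propto R^n$, the same structure has expected space $O(\log^2n)$ and expected query time $O(\log\log n)$.
\end{theorem}

\section{Strip query}\label{sec-strip}
Here we apply Lemma~\ref{lem-exposed} to $\varPhi(S,\mathcal P)$.
In the worst case we count a larger class of pairs, which will also serve for rectangles.
Call $(a,b)$ \textit{v-mutual} if every other point $p\in S$ in the smallest vertical strip containing $a$ and $b$ satisfies $|pa|\ge|ab|$ and $|pb|\ge|ab|$.
Define \textit{h-mutual} pairs in the same way with horizontal strips.
Every pair in $\varPhi(S,\mathcal P)$ is v-mutual.

\begin{lemma}\label{lem-mutual}
There are $O(n\log n)$ v-mutual pairs, and likewise $O(n\log n)$ h-mutual pairs.
\end{lemma}
\begin{proof}
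As in \cite{biniaz,sharath}, we first count the pairs that cross a vertical line $l$ avoiding $S$.
Consider the v-mutual pairs $(a,b)$ with $a$ left of $l$, $b$ right of $l$, and $a.y\le b.y$.
Order $S$ by $y$-coordinate, breaking ties by $x$-coordinate, so that $a$ precedes $b$.
Suppose two such pairs $(a,b)$ and $(c,d)$ interleave, with four distinct points in the order $a,c,b,d$.
By (F1), $c\notin\bx(a,b)$ and $b\notin\bx(c,d)$.
Therefore
\[
c.x<a.x<d.x<b.x,\qquad a.y\le c.y\le b.y\le d.y.
\]
So $a$ lies in the strip of $(c,d)$ and $d$ lies in the strip of $(a,b)$, which gives $|ac|\ge|cd|$ and $|bd|\ge|ab|$.
However, the displayed inequalities imply
\[
|ac|^2+|bd|^2-|ab|^2-|cd|^2=2\,\langle a-d,\ b-c\rangle<0.
\]
Hence no two pairs interleave.
If $S$ is placed on a circle in this order, they become non-crossing chords, so there are at most $2n$ of them.
By reflection, at most $4n$ v-mutual pairs cross $l$ in total.

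Choose $l$ to halve the set of distinct $x$-coordinates, and recurse on both sides.
A v-mutual pair stays v-mutual in every subset containing it, so each of the $O(\log n)$ levels accounts for at most $4n$ pairs.
A pair that is never separated consists of consecutive points on a vertical line, and there are fewer than $n$ of these.
\end{proof}

\begin{lemma}\label{lem-stripavg}
For $S\propto R^n$ we have $\E[|\varPhi(S,\mathcal P)|]=O(n)$.
\end{lemma}
\begin{proof}
Write $R=R_x\times R_y$.
The $x$-coordinates of a candidate pair span an interval $J\subseteq R_x$, almost surely of positive length.
By \eqref{eq-N} and \eqref{eq-dyadic}, the pair lies in $N(\widehat J\times R_y)$.
Summing Lemma~\ref{lem-fold} over the dyadic subintervals of $R_x$, level by level, gives $O(\sum_{i\ge0}2^i\min\{1,n^24^{-i}\})=O(n)$.
\end{proof}

Lemmas~\ref{lem-exposed}, \ref{lem-mutual}, and \ref{lem-stripavg} give the second row.

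\begin{theorem}\label{thm-strip}
Strip RCP queries on any $n$ points can be answered in $O(\log n)$ time with $O(n\log n)$ space.
For $S\propto R^n$, the same structure has expected space $O(n)$ and expected query time $O(\log n)$.
\end{theorem}

\section{Rectangle query}\label{sec-rect}
We build one structure for arbitrary points and one for random points, and then choose between them.
Throughout, $X=[x_1,x_2]\times[y_1,y_2]$ is the query.

\subsection{First solution}
For each corner $z$ of $X$, let $K_z$ consist of the $82$ points of $S\cap X$ nearest to $z$ in the $L_1$ metric, or all of $S\cap X$ if it has fewer points.
Ties are broken arbitrarily.
Let $K$ be the union of the four sets.
If $|K|<2$, then $X$ contains no pair.
Otherwise put $\delta=\kappa(K)$.

\begin{lemma}\label{lem-corner}
If the closest pair $(a,b)$ of $S\cap X$ is shorter than $\delta$, then one of the following holds:
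\begin{enumerate}
\item[\textnormal{(i)}] $a.y,b.y\in[y_1+\delta,y_2-\delta]$, and $(a,b)$ is v-mutual in $S$;
\item[\textnormal{(ii)}] $a.x,b.x\in[x_1+\delta,x_2-\delta]$, and $(a,b)$ is h-mutual in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose both coordinate conditions fail.
Then some horizontal side of $X$ is within $\delta$ of $a$ or $b$, and so is some vertical side.
Let $z$ be the corner where these sides meet.
As $|ab|<\delta$, both points are within $2\delta$ of both sides, and hence within $L_1$ distance $4\delta$ of $z$.
Since $|ab|<\kappa(K)$, one of them is not in $K_z$.
Thus $K_z$ has $82$ points, all within $L_1$ distance, and so within Euclidean distance, $4\delta$ of $z$.
They are pairwise at least $\delta$ apart, but (F2) allows only $81$ such points.

By symmetry we may now assume $a.y,b.y\in[y_1+\delta,y_2-\delta]$.
A third point of $S$ in the vertical strip of $(a,b)$, at distance less than $|ab|$ from $a$ or $b$, would lie in $X$ and give a shorter pair there.
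So $(a,b)$ is v-mutual.
\end{proof}

The structure has two parts.
The first finds $K$.
On $X$, the $L_1$ distance to a corner is one of the four functions $\pm x\pm y$, up to an additive constant.
Build a 2D range tree on $S$, and for each canonical subset and each function keep only the (up to) $82$ points of smallest value.
This takes $O(n\log n)$ space and yields $K$ and $\delta$ in $O(\log^2n)$ time.

The second part is a 1D range tree on the v-mutual pairs, each keyed by its smaller $y$-coordinate.
Every canonical subset is stored for strip queries by Lemma~\ref{lem-exposed}.
By Lemma~\ref{lem-mutual} this takes $O(n\log^2n)$ space.
In $O(\log^2n)$ time it finds a shortest v-mutual pair that lies in $[x_1,x_2]\times\mathbb R$ and has its key in $[y_1,y_2-\delta]$.
A symmetric tree handles the h-mutual pairs.

If the two searches find a pair shorter than $\delta$, we return the shortest one found.
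Otherwise we return the closest pair of $K$.
A pair shorter than $\delta$ with key in $[y_1,y_2-\delta]$ has both $y$-coordinates in $[y_1,y_2]$, and the symmetric statement holds for the other tree.
So the returned pair always lies in $X$.
If $\kappa(S\cap X)<\delta$, then by Lemma~\ref{lem-corner} the closest pair is eligible in one of the searches.
So the returned pair has minimum length.

\begin{theorem}\label{thm-worst}
Rectangle RCP queries on any $n$ points can be answered in $O(\log^2n)$ time with $O(n\log^2n)$ space.
\end{theorem}

\subsection{Second solution}
A \textit{cell} is a product of two dyadic intervals.
Let $B$ be the bounding box of $S$, and set
\[
Z=\sum_{\text{cells }C\subseteq B}|N(C)|^4.
\]
Assume that $Z$ is finite and that no two points of $S$ share an $x$- or $y$-coordinate.
We store $B$ and every cell $C\subseteq B$ with $N(C)\ne\emptyset$.
The cells are sorted lexicographically by width, height, left side, and bottom side.
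With $C$ we keep the sorted coordinates of $N(C)$ and a table of the answers to all rectangle queries on $N(C)$.
The table is indexed by the ranks of the four sides, so it has $O(|N(C)|^4)$ entries.

Given $X$, replace it by $X\cap B$.
If this is empty or has zero area, it contains no pair.
Otherwise write it as $I\times J$ and let $C=\widehat I\times\widehat J$.
By \eqref{eq-dyadic}, $C\subseteq X\subseteq7C$.
By \eqref{eq-N}, the query therefore has the same answer on $N(C)$ as on $S$.
We read it from the table of $C$; if $C$ is not stored, there is no pair.
Four successive binary searches locate $C$, since each of its four keys is by definition the only possible value in an interval determined by $X$ and the earlier keys.

\begin{lemma}\label{lem-tables}
This structure has space $O(Z)$ and query time $O(\log Z)$.
For $S\propto R^n$ we have $\E[Z]=O(n\log n)$.
\end{lemma}
\begin{proof}
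The space bound holds by construction, and a query makes a constant number of binary searches in lists of length at most $Z$.
For the expectation, enlarge the sum to all cells in the fixed rectangle $R\supseteq B$.
At most $2^{i+j+2}$ of them have sides of levels $i$ and $j$, and each of these covers at most a $2^{-i-j}$ fraction of $R$.
With $k=i+j$, Lemma~\ref{lem-fold} gives $\E[Z]=O(\sum_{k\ge0}(k+1)2^k\min\{1,n^24^{-k}\})=O(n\log n)$.
\end{proof}

\subsection{Combining the two solutions}
The last step is the one used in \cite{xue}.

\begin{theorem}\label{thm-rect}
Rectangle RCP queries on any $n$ points can be answered in $O(\log^2n)$ time with $O(n\log^2n)$ space, by a structure that for $S\propto R^n$ has expected space $O(n\log n)$ and expected query time $O(\log n)$.
\end{theorem}
\begin{proof}
Use the second solution if no two points share a coordinate and $Z\le n\log^2n$; its query time is then $O(\log n)$.
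Otherwise use the first.
The worst-case bounds hold either way.
Random points almost surely share no coordinate, so by Lemma~\ref{lem-tables} and Markov's inequality the first solution is used with probability $O(1/\log n)$.
By Theorem~\ref{thm-worst}, it contributes $O(n\log n)$ to the expected space and $O(\log n)$ to the expected query time.
The second contributes $O(\E[Z])=O(n\log n)$ and $O(\log n)$.
\end{proof}

\section{Halfplane query}\label{sec-half}
The candidate pairs were counted in Section~\ref{sec-quad}, and it remains to check the hypothesis of Lemma~\ref{lem-exposed}.
For a point $p$ and $s\ge0$, let $g_p(s)=s\cdot p.x+p.y$.
The ranges of $\mathcal H$ are $X(s,t)=\{p:g_p(s)\le t\}$.
Let $X_a(s)=X(s,g_a(s))$ be the one whose boundary passes through $a$.

\begin{lemma}\label{lem-interval}
For distinct $a,b\in S$, the values $s\ge0$ for which $(a,b)$ is the closest pair of $S\cap X_a(s)$ form an interval, possibly empty.
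\end{lemma}
\begin{proof}
Move $a$ to the origin, so that $X_a(s)=\{p:g_p(s)\le0\}$.
Let $s_1<s<s_2$, where $s_1$ and $s_2$ have the stated property.
Each $g_p$ is affine, so
\[
X_a(s_1)\cap X_a(s_2)\ \subseteq\ X_a(s)\ \subseteq\ X_a(s_1)\cup X_a(s_2).
\]
In particular $a,b\in X_a(s)$.
Suppose the closest pair of $S\cap X_a(s)$ is a different pair $(c,d)$.
It precedes $(a,b)$, so neither $X_a(s_1)$ nor $X_a(s_2)$ contains both its points.
We may therefore name them so that
\[
g_c(s_1)\le0<g_c(s_2),\qquad g_d(s_2)\le0<g_d(s_1).
\]
This gives $c.x>0>d.x$.
As $s_1\ge0$, it also gives $c.y\le-s_1\,c.x\le0$ and $d.y>-s_1\,d.x\ge0$.
So $a$ is a third point of $S\cap X_a(s)$ in $\bx(c,d)$, contrary to (F1).
\end{proof}

Let $\phi_1,\dots,\phi_m$ be the pairs of $\varPhi(S,\mathcal H)$ in sorted order.
For $\phi_i=(a,b)$ we have $f_i=\max\{g_a,g_b\}$.
The point $(s,f_i(s))$ is exposed iff $X(s,f_i(s))$ contains no earlier candidate pair, that is, iff $\phi_i$ is the closest pair in this range.
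By Lemma~\ref{lem-interval}, the exposed points form at most one segment on the graph of $g_a$ and at most one on the graph of $g_b$.
So Lemma~\ref{lem-exposed} gives space $O(m)$ and query time $O(\log m)$.
Lemmas~\ref{lem-planar} and \ref{lem-avg}, with the concavity of the logarithm, now give the last row.

\begin{theorem}\label{thm-half}
Halfplane RCP queries on any $n$ points can be answered in $O(\log n)$ time with $O(n)$ space.
For $S\propto R^n$, the same structure has expected space $O(\log^2n)$ and expected query time $O(\log\log n)$.
\end{theorem}

\section{Conclusion and future work}\label{sec-concl}
We have derived the bounds of Table~\ref{tab} from empty bounding boxes, packing, planarity, and one sampling lemma.
Two questions are left untouched.
The first is how quickly our structures can be built; for Theorem~\ref{thm-worst} the main task is to list the mutual pairs.
The second, asked by Bae and Smid \cite{bae}, is whether $O(n\log n)$ space and $O(\log n)$ query time are possible for rectangles in the worst case.

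\appendix
\section{Proof of Lemma~\ref{lem-fold}}\label{appx}
The rectangle $7C$ is a $7\times7$ grid of copies of $C$.
Fold it along the grid lines onto the central copy.
The resulting map $F:7C\to C$ is the identity on $C$, maps each copy isometrically onto $C$, and does not increase distances.

\smallskip
\textbf{[Step 1: $S\cap C$ is a random sample.]}
Condition on which of the $n$ points lie in $7C$, say $m$ of them, and on their images under $F$.
Almost surely, the distances between images are positive and distinct.
The $m$ points remain independent.
Since $F$ preserves area on each copy, each point is uniform among those preimages of its image that lie in $R$.
There are at most $49$ such preimages, and one of them is in $C$, because $C\subseteq R$.
So each point lies in $C$ with probability at least $1/49$, independently of the others.

\smallskip
\textbf{[Step 2: a greedy matching.]}
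Among the $m$ points, repeatedly remove the two whose images are closest.
This gives disjoint pairs $e_1,\dots,e_r$, where $r=\lfloor m/2\rfloor$, and they are determined by the conditioning.
Let $T$ be the least index such that both points of $e_T$ lie in $C$, with $T=r+1$ if there is none.
By Step~1, $\Pr[T>t]\le(1-49^{-2})^t$ for every integer $t\ge0$.
Hence the conditional expectation of $T^4$ is at most an absolute constant.

We claim that $|N(C)|\le20T$.
If $T=r+1$, this follows from $m\le2T$.
Otherwise let $\delta$ be the length of $e_T$.
Its points lie in $C$, so they equal their images and $\kappa(S\cap C)\le\delta$.
Call the $2T$ points of $e_1,\dots,e_T$ \textit{early}, and the rest of the $m$ points \textit{late}.
By the greedy rule, the images of the late points are pairwise more than $\delta$ apart.
A late point $p\in N(C)$ has a partner $q\in S\cap7C$ with $|F(p)F(q)|\le|pq|\le\delta$, so $q$ is early.
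By (F2), at most $9$ late images lie within $\delta$ of any one early image.
Thus $|N(C)|\le2T+9\cdot2T=20T$.

\smallskip
\textbf{[Step 3: removing the conditioning.]}
The conditional expectation of $|N(C)|^4$ is $O(1)$ by Step~2, and it is $0$ when $m<2$.
Each point falls in $7C$ with probability at most $49\mu$, so a union bound over pairs gives $\Pr[m\ge2]\le(49n\mu)^2$.
Therefore $\E[|N(C)|^4]=O(\Pr[m\ge2])=O(\min\{1,(n\mu)^2\})$.
\hfill$\Box$

\end{document}
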